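# Tight lower bounds to the classical capacity of quantum channels without process tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to certify the Holevo capacity of a completely unknown $d$-dimensional channel, to any fixed accuracy, with $O(d^{3/2}\log^3 d)$ local measurement settings on a fixed entangled probe. Process tomography needs order $d^2$ settings. The settings are drawn at random before the experiment, and no assumption is made on the Kraus rank. Randomness is necessary. With $k\le d^2$ fixed settings, the best possible witness misses $\log\min\{d,d^2/k\}$ bits of classical capacity in the worst case, up to lower-order terms. For qubits, we derive a stronger witness from the settings $\sigma_x\otimes\sigma_x$, $\sigma_y\otimes\sigma_y$, $\sigma_z\otimes\sigma_z$ used in an earlier experiment. It returns the exact capacity of amplitude damping channels.

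## I. Introduction

A channel on a $d$-level system has about $d^4$ parameters. Its reconstruction therefore takes order $d^2$ local settings with $d^2$ outcomes each. One may hope that a single figure of merit, such as the classical capacity, can be certified with much less.

Macchiavello and Sacchi [1] proposed to measure a few classical transition matrices and to keep the largest of their Shannon capacities. The method was applied to multilevel damping in Ref. [2], and demonstrated on photonic qubits by Ciampini, Cuevas, Mataloni, Macchiavello and Sacchi [3]. Its bound is always valid, but it carries no guarantee of accuracy. For instance, the three Pauli settings give zero for a unitary that permutes the Bloch axes cyclically. They also miss the capacity of amplitude damping, which is now known to equal its Holevo capacity [10].

Other approaches leave this question open. Compressed process tomography [4,5] saves measurements when the Kraus rank is at least approximately low. Every channel has low-rank approximations in the induced trace norm [6], but these need not reproduce its Choi state. Optimal bounds for channel tomography [7] count channel uses rather than settings. Finally, some exact yes/no questions about states require informationally complete data [8,9].

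In this paper we give a protocol that is accurate for every channel and uses $o(d^2)$ settings. To our knowledge it is the first with both properties. We also determine what fixed settings can achieve, and we sharpen the qubit witness of Ref. [3]. The work is theoretical, and we treat outcome probabilities as exactly known.

## II. Theoretical model

Let $\mathcal E$ be a channel from $A$ to $B$, both of dimension $d\ge2$. Its classical capacity and its Holevo capacity satisfy

$$C=\lim_{N\to\infty}\frac{\chi(\mathcal E^{\otimes N})}{N}\ \ge\ C_1=\chi(\mathcal E)=\max_{\{p_i,\rho_i\}}\Big\{S\Big[\sum_ip_i\mathcal E(\rho_i)\Big]-\sum_ip_iS[\mathcal E(\rho_i)]\Big\}.$$

Logarithms are to base two, $H$ is the binary entropy, and $c,c_0,c_1$ are absolute constants, with $c$ allowed to change between lines. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. The real spaces of Hermitian and traceless Hermitian $d\times d$ matrices are $\mathbb H$ and $\mathbb H_0$, with $\langle X,Y\rangle=\mathrm{Tr}\,XY$.

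A *setting* is a pair of orthonormal bases $U=\{u_i\}$ and $W=\{w_j\}$, written as rank-one projectors. Half of a maximally entangled state is sent through the channel. The ancilla is measured in the transposed basis $\{u_i^\tau\}$ and the output in $W$. This gives

$$Q(j|i)=\mathrm{Tr}[w_j\mathcal E(u_i)]=\mathrm{Tr}[(u_i^\tau\otimes w_j)J(\mathcal E)],\tag{1}$$

where $J(\mathcal E)=\sum_{a,b}|a\rangle\langle b|\otimes\mathcal E(|a\rangle\langle b|)$ is the Choi matrix. If the probe is mixed with white noise and has known visibility $v>0$, the joint probabilities obey

$$d\,p(j,i)=vQ(j|i)+(1-v)\sum_{i'}p(j,i').$$

Hence $Q$ is still recovered, as in the noise deconvolution of Ref. [3].

For a fixed list of settings, a *witness* is any function of the data that never exceeds $C(\mathcal E)$. The witness $C_D$ of Refs. [1,3] uses $U=W$ and is the largest Shannon capacity of the measured matrices $Q$. It obeys $C\ge C_1\ge C_D$.

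We will use the fact that $2d+1$ bases span $\mathbb H$. Take the computational basis. Then, for each residue $e$ modulo $d$, pair the distinct indices with $i+j\equiv e$. Form one basis from the vectors $(|i\rangle\pm|j\rangle)/\sqrt2$ and one from $(|i\rangle\pm\mathrm i|j\rangle)/\sqrt2$, leaving unpaired vectors unchanged.

## III. Measurement protocol

Suppose two channels agree on the identity $I$. Their difference is a linear map $T:\mathbb H_0\to\mathbb H_0$, extended by $T(I)=0$. We regard $T$ as a matrix on $\mathbb H_0$, so that $\|T\|_2=\|J(T)\|_2$, and define the norm

$$\nu(T)=\max\{\|T\|,\ \|J(T)\|\}.$$

Since $\|J(T)\|_1\le2d$, and $\|\rho-I/d\|_2\le1$ for every state $\rho$, such a difference satisfies

$$\|T\|_2^2\le2d\,\nu(T),\qquad\|T(\rho)\|_1\le\sqrt d\,\nu(T).\tag{2}$$

Let $P_U$ be the orthogonal projection of $\mathbb H_0$ onto the matrices diagonal in $U$. For a Haar-random basis, unitary invariance gives $\mathbb E P_U=\mathrm{id}/(d+1)$. Thus $n$ independent settings, each made of two independent Haar bases, give the unbiased estimator

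$$\widehat T=\frac{(d+1)^2}{n}\sum_{a=1}^nP_{W_a}TP_{U_a}.\tag{3}$$

Each summand depends only on the numbers $\mathrm{Tr}[w_jT(u_i)]$ for that setting. Appendix A proves the following bound.

**Lemma 1.** *There is $c_0\ge1$ such that, for every linear $T:\mathbb H_0\to\mathbb H_0$ and $d^{3/2}\le n\le d^2$,*

$$\mathbb E\,\nu(\widehat T-T)\le c_0\sqrt{\frac{\log d}{n}}\,\big(\|T\|_2+\sqrt d\,\|T\|\big).$$

Given an accuracy $\epsilon\in(0,1/2)$, let $\zeta\in(0,1/2)$ solve $2\zeta\log d+2H(\zeta)=\epsilon/2$, and put

$$\theta^2=\frac{\zeta}{6\sqrt d},\qquad n=\Big\lceil\frac{54c_0^2d^{3/2}\log d}{\zeta}\Big\rceil,\qquad L=\Big\lceil\log\frac{2d}{\theta^2}\Big\rceil.$$

If $n>d^2$, use full tomography, which then costs $O(n)$ settings. Otherwise proceed as follows, with failure probability $\beta\in(0,1/2)$.

1. Determine $\mathcal E(I)$ from $2d+1$ fixed settings. Set $\mathcal F_0(X)=\mathrm{Tr}[X]\,\mathcal E(I)/d$.
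2. Measure $L$ independent batches of $n$ random settings.
3. For $l=0,\dots,L-1$, use batch $l+1$ to form the estimator $\widehat T_l$ of $T_l=\mathcal E-\mathcal F_l$. Let $\mathcal F_{l+1}$ minimize $\nu(\mathcal F-\mathcal F_l-\widehat T_l)$ over channels with $\mathcal F(I)=\mathcal E(I)$. Break ties by least Hilbert–Schmidt norm.
4. Run steps 2 and 3 independently an odd number of times, at least $8\ln(1/\beta)$. Output the median of the values $C_1(\mathcal F_L)$, minus $\epsilon/2$. Call this number $C_R$.

All settings are drawn before any data are taken. Only the classical processing is sequential, and each minimization is a semidefinite program.

The use of fresh batches on a shrinking residual follows Gross's golfing scheme [13], and the fit in operator norm resembles the matrix Dantzig selector [4]. Combining an $\ell_1\to\ell_2$ estimate with a randomized $\ell_2\to\ell_\infty$ estimate is an idea from the work of Mathé and Heinrich on sequence spaces (see Ref. [12]).

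## IV. Results

Our main result closes the gap between the detected bound and $C_1$.

**Theorem 1.** *The protocol uses*

$$O\big(d^{3/2}\,\epsilon^{-1}\log^3(d/\epsilon)\,\log(1/\beta)\big)$$

*settings. For every channel $\mathcal E$, with probability at least $1-\beta$ over the choice of settings,*

$$C\ \ge\ C_1\ \ge\ C_R\ \ge\ C_1-\epsilon.$$

*Proof.* The true channel is admissible in step 3. The triangle inequality therefore gives $\nu(T_{l+1})\le2\nu(\widehat T_l-T_l)$.

Put $x_l=\mathbb E\,\nu(T_l)$. Batch $l+1$ is independent of $T_l$. By Lemma 1, Eq. (2) and Jensen's inequality,

$$x_{l+1}\le3c_0\sqrt{\frac{d\log d}{n}}\,(\sqrt{x_l}+x_l)\le\theta(\sqrt{x_l}+x_l)\le\frac{x_l}{2}+\theta^2.$$

The last step uses $\theta\le1/4$ and $\theta\sqrt x\le x/4+\theta^2$. Since $x_0\le2d$, we obtain $x_L\le3\theta^2=\zeta/(2\sqrt d)$.

By Markov's inequality and Eq. (2), with probability at least $3/4$,

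$$\tfrac12\|\mathcal E(\rho)-\mathcal F_L(\rho)\|_1\le\zeta\quad\text{for all states }\rho.\tag{4}$$

States at trace distance at most $\zeta\le1/2$ have entropies within $\zeta\log d+H(\zeta)$ of each other [14]. So Eq. (4) implies $|C_1(\mathcal E)-C_1(\mathcal F_L)|\le\epsilon/2$. By Hoeffding's inequality, the median has this accuracy with probability at least $1-\beta$.

The number of settings follows from $1/\zeta=O(\epsilon^{-1}\log(d/\epsilon))$ and $L=O(\log(d/\epsilon))$. ∎

In particular, $C_R\ge C_D-\epsilon$ for every choice of bases in $C_D$, including bases chosen with full knowledge of the channel.

We next ask what can be done without randomness. Let $G(d,k)$ be the infimum, over all lists of $k$ settings and all witnesses $w$, of the worst-case gap $\sup_{\mathcal E}[C(\mathcal E)-w]$.

**Theorem 2.** *Let $1\le k\le d^2$ and $\ell=\log\min\{d,d^2/k\}$. Then*

$$\ell-\log(1+\ell)-c\ \le\ G(d,k)\ \le\ \ell+5.$$

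*The same bounds hold if the gap is measured from $C_1$.*

The lower bound rests on a construction given in Appendix B. It applies even to entangled measurements on ancilla and output.

**Lemma 2.** *There is $c_1\ge1$ with the following property. Let $k\ge d$, let $1\le r\le d$ be an integer, and put $\delta=c_1k/(rd)$. For any $kd^2$ observables on $A\otimes B$, there are channels $\mathcal E,\mathcal F$ whose Choi matrices give the same expectation values, and*

$$C(\mathcal F)\le\log(1+\delta),\qquad C_1(\mathcal E)\ge\frac{\log(d/r)-4}{1+\delta/4}-1.$$

*Proof of Theorem 2.* For the lower bound we may add settings until $k\ge d$, which leaves $\ell$ unchanged. Take $r=\lceil c_1(1+\ell)k/d\rceil$.

If $r>d$, then $\ell-\log(1+\ell)\le\log c_1$, and the claim is trivial. Otherwise $\delta\le1/(1+\ell)$ and

$$\ell-\log(1+\ell)-\log(2c_1)\le\log(d/r)\le\ell.$$

Lemma 2 then gives $C_1(\mathcal E)\ge\ell-\log(1+\ell)-c$. The two channels have the same data, so every witness returns at most $C(\mathcal F)\le1$ on $\mathcal E$.

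For the upper bound, the zero witness suffices when $k<9d$. Otherwise let $s=\lfloor k/(9d)\rfloor$, and split $B$ into $b=\lceil d/s\rceil\le19d^2/k$ blocks of dimension at most $s$. Let $\mathcal P$ be the channel that removes coherences between blocks.

All blocks can be measured simultaneously. Hence $(2d+1)(2s+1)\le k$ settings determine $\mathcal P\circ\mathcal E$. The channel $\mathcal P$ is a uniform mixture of $b$ unitary conjugations, so $\mathcal P^{\otimes N}$ raises any entropy by an amount between $0$ and $N\log b$. Together with data processing, this gives

$$C(\mathcal P\circ\mathcal E)\le C(\mathcal E)\le C(\mathcal P\circ\mathcal E)+\log b,$$

and likewise for $C_1$. We take $C(\mathcal P\circ\mathcal E)$, or $C_1(\mathcal P\circ\mathcal E)$, as the witness. ∎

A fixed list with bounded error therefore needs a constant fraction of the settings of full tomography. With $O(d)$ fixed settings, such as a complete set of matched mutually unbiased bases, all but $O(\log\log d)$ of the $\log d$ possible bits can go undetected. There is no conflict with Theorem 1, because the channels of Lemma 2 depend on the list.

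We finally return to the qubit experiment of Ref. [3]. Write the channel on Bloch vectors as $\vec r\mapsto\Lambda\vec r+\vec t$. The three Pauli settings determine exactly the six numbers $\Lambda_{\alpha\alpha}$ and $t_\alpha$, with $\alpha=x,y,z$. Let $\mathcal E_\alpha$ be the map obtained by keeping only the diagonal of $\Lambda$ and the component $t_\alpha$ of the shift.

**Theorem 3.** *Each $\mathcal E_\alpha$ is a channel, and $C_S=\max_\alpha C_1(\mathcal E_\alpha)$ satisfies $C\ge C_S\ge C_D$. If $\vec t$ lies along a coordinate axis, no witness exceeds $C_S$ on these data. If moreover $\Lambda$ is diagonal, then $C_S=C$.*

The proof is a twirling argument, given in Appendix C. The last case covers Pauli, amplitude damping and generalized amplitude damping channels, although the witness is not told that the channel has this form.

For amplitude damping with parameter $\eta$, the formulas of Refs. [3,20] give

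$$C_D=1-H\Big(\frac{1-\sqrt{1-\eta}}{2}\Big),$$

$$C_S=C=\max_{0\le s\le1}\Big\{H[s(1-\eta)]-H\Big[\frac{1-\sqrt{1-4\eta(1-\eta)s^2}}{2}\Big]\Big\}.$$

At $\eta=1/2$, the choice $s=2/5$ raises the certified rate from $0.40$ to $0.47$ bits. As $\eta\to1$ we have $C_D\sim(1-\eta)/(2\ln2)$, whereas $s=1/2$ gives

$$C_S\ge\big(\tfrac14-o(1)\big)(1-\eta)\log\frac1{1-\eta}.$$

The ratio $C_S/C_D$ is thus unbounded, with no additional measurement.

## V. Conclusions

The Holevo capacity of every channel can be certified with about $d^{3/2}$ random local settings, while fixed settings with bounded error must number of order $d^2$. For fixed settings we have found the trade-off between their number and the undetected capacity, up to a term $\log(1+\ell)+O(1)$. For the channels studied in Ref. [3], the three Pauli settings already certify the exact capacity.

The saving in Theorem 1 is asymptotic in $d$, and we have not optimized the constants. It concerns settings only: we make no claim about the number of channel uses or the cost of evaluating $C_1(\mathcal F_L)$. The accuracy is relative to $C_1$, which can be smaller than $C$. We do not know whether the exponent $3/2$ is optimal.

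## Appendix A: Sampling error

We prove Lemma 1. Write $[\xi]_m=(\mathbb E|\xi|^m)^{1/m}$ and $\tilde u=u-I/d$, and set $p=4\log d$. The maximum of at most $d^4$ variables has $[\cdot]_p$ norm at most twice the largest individual norm.

**Tools.** We use two published inequalities. The first is the matrix Rosenthal inequality [15, Theorem A.1], after symmetrization and Hermitian dilation. For independent random matrices $Y_a$ with at most $d^2$ rows and columns,

$$\Big[\big\|\textstyle\sum_a(Y_a-\mathbb EY_a)\big\|\Big]_p\le c\sqrt{p\,v}+cp\,\big[\max_a\|Y_a\|\big]_p,\tag{A1}$$

where $v=\max\{\|\sum_a\mathbb EY_aY_a^\dagger\|,\|\sum_a\mathbb EY_a^\dagger Y_a\|\}$.

The second is the Poincaré inequality $\mathrm{Var}f\le(c/d)\,\mathbb E|\nabla f|^2$ for Haar measure on the unitary group with the Hilbert–Schmidt metric. It follows from the logarithmic Sobolev inequality of Ref. [16].

For a Haar rank-one projector $u$ and $X\in\mathbb H_0$ we have

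$$\mathbb E\,u\otimes u\le\frac{2I}{d^2},\qquad\mathbb E\langle X,u\rangle^2=\frac{\|X\|_2^2}{d(d+1)}.$$

Moreover, for any linear map $M$ from $\mathbb H_0$ to a Euclidean space and any $m\ge2$,

$$\big[\|M\tilde u\|_2\big]_m\le cm\|M\|_2/d.\tag{A2}$$

To see this, let $x_i$ be the eigenvalues of $X$ and let $E_i$ be independent standard exponential variables. Then $\langle X,u\rangle$ is distributed as $\sum_ix_i(E_i-1)/\sum_iE_i$, and this ratio is independent of its denominator. Bernstein's inequality gives $[\langle X,u\rangle]_m\le cm\|X\|_2/d$. Minkowski's inequality, applied to the squared coordinates of $M\tilde u$, gives Eq. (A2).

Below, $Y=P_WTP_U$ is one summand of Eq. (3).

**The norm of the Choi matrix.** We have

$$J(Y)=\sum_{i,j}q_{ij}\,u_i^\tau\otimes w_j,\qquad q_{ij}=\langle\tilde w_j,T\tilde u_i\rangle,$$

so $\|J(Y)\|=\max_{i,j}|q_{ij}|$. Two applications of Eq. (A2) give $[q_{ij}]_m\le cm^2\|T\|_2/d^2$. For a unit vector $\xi$, the Cauchy–Schwarz inequality gives

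$$\mathbb E\langle\xi|J(Y)^2|\xi\rangle\le d^2\,[q_{11}]_4^2\,\big[\langle\xi|u_1^\tau\otimes w_1|\xi\rangle\big]_2\le c\|T\|_2^2/d^4.$$

By Eq. (A1),

$$\mathbb E\|J(\widehat T-T)\|\le c\big(\sqrt{p/n}+p^3/n\big)\|T\|_2.\tag{A3}$$

**The variance of $Y$.** Put $h=\|T\|_2+\sqrt d\,\|T\|$. For unit $X,X'\in\mathbb H_0$, let

$$f(U)=\langle X',P_UX\rangle=\sum_i\langle X',u_i\rangle\langle X,u_i\rangle.$$

Differentiating along rotations of the basis gives

$$|\nabla f|\le2\|(P_UX)X'\|_2+2\|(P_UX')X\|_2.$$

By Cauchy–Schwarz and Eq. (A2),

$$\mathbb E\|(P_UX)X'\|_2^2=d\,\mathbb E\big(\langle X,u\rangle^2\langle X'^2,u\rangle\big)\le c/d^2.$$

Hence $\mathrm{Var}f\le c/d^3$, while $\mathbb Ef=\langle X',X\rangle/(d+1)$. Let $X'$ run over the right singular vectors of $T$ and sum with the squared singular values as weights. This gives

$$\mathbb E\|YX\|_2^2=\frac{\mathbb E\|TP_UX\|_2^2}{d+1}\le\frac1d\Big(\frac{\|T\|^2}{d^2}+\frac{c\|T\|_2^2}{d^3}\Big)\le\frac{ch^2}{d^4}.\tag{A4}$$

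The same bound holds for $Y^\dagger$.

**The size of $Y$.** For any linear $M:\mathbb H_0\to\mathbb H_0$ we claim

$$\big[\|MP_U\|_2\big]_p\le\frac{cp\|M\|_2}{\sqrt d},\qquad\big[\|MP_U\|\big]_p\le cp^2\Big(\frac{\|M\|_2}{d}+\frac{\|M\|}{\sqrt d}\Big).\tag{A5}$$

Since $P_UX=\sum_i\langle\tilde u_i,X\rangle\tilde u_i$, the map $MP_U$ has the same nonzero singular values as the matrix with columns $M\tilde u_i$. The first bound then follows from Eq. (A2) and Minkowski's inequality.

For the second we compare with independent columns, in the spirit of Ref. [17]. Take $d$ independent Haar vectors, with projectors $g_i$, and apply Gram–Schmidt in a uniformly random order, keeping the labels. The result is a Haar basis $U$, independent of the order and of the triangular coefficients.

Given $U$ and the order, the mean of $g_i$ is diagonal in $U$ by phase symmetry. It has weight $1/d$ on each earlier $u_j$, and the remaining weight is on $u_i$. Each $j\ne i$ is earlier with probability $1/2$, so

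$$\mathbb E(\tilde g_i\,|\,U)=\tilde u_i/2.$$

By Jensen's inequality, we may replace the columns $M\tilde u_i$ by the independent centered columns $2M\tilde g_i$. Their variance parameter is at most $4\max\{\|M\|^2/d,\ \|M\|_2^2/d^2\}$. Equations (A1) and (A2) now prove the second bound.

Apply Eq. (A5) first to $M=(TP_U)^\dagger$ with the basis $W$, conditionally on $U$, and then to $M=T$. This yields $[\|Y\|]_p\le cp^4h/d^{3/2}$. Together with Eqs. (A1) and (A4),

$$\mathbb E\|\widehat T-T\|\le c\big(\sqrt{p/n}+p^5\sqrt d/n\big)h.\tag{A6}$$

For $n\ge d^{3/2}$, the second term in each of Eqs. (A3) and (A6) is at most an absolute constant times the first. This proves Lemma 1. ∎

## Appendix B: Channels with identical statistics

We prove Lemma 2. Let $V$ be the span of the orthogonal projections of the observables onto $\mathbb H\otimes\mathbb H_0$. Then $\dim V\le kd^2$. Let $V^\perp$ be its orthogonal complement in that space. Two Choi matrices whose difference lies in $V^\perp$ give the same data.

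For Hermitian $X$ on $A\otimes B$, put $\|X\|_A=\|\mathrm{Tr}_BX^2\|^{1/2}$. This is the operator norm of $X$ reshaped as a $d\times d^3$ matrix. It is therefore a norm, and

$$\|\mathrm{Tr}_B(XX')\|_2\le\|X\|_A\|X'\|_2.\tag{B1}$$

It also bounds the capacity of a channel with Choi matrix $J$:

$$C\le\log\big(d\,\|J\|_A^2\big).\tag{B2}$$

Indeed, the output for a pure input has the form $\langle\psi|J|\psi\rangle$ with $\psi\in A$, and its square is at most $\langle\psi|J^2|\psi\rangle$. So every output has purity at most $\|J\|_A^2$. The norm is multiplicative under tensor products. Hence all outputs of $N$ uses have entropy at least $-N\log\|J\|_A^2$, which gives Eq. (B2).

**Choice of the signals.** Put $n=\lfloor d/2\rfloor$ and $a=34560\,k/(rd^2)$. For $j=1,\dots,n$ we choose the following objects:

- a rank-one projector $u_j$ on $A$, orthogonal to the earlier ones;
- a state $\pi_j$ on $A$ with $\|\pi_j\|\le4/d$;
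- a normalized rank-$r$ projector $\omega_j$ on $B$, and we write $Z_j=\omega_j-I/d$;
- a matrix $R_j\in\mathbb H\otimes\mathbb H_0$ with $(u_j-\pi_j)\otimes Z_j-R_j\in V^\perp$.

Define

$$\bar R_j=\sum_{i\le j}R_i,\qquad D_j=\sum_{i\le j}\mathrm{Tr}_BR_i^2,\qquad O_j=\mathrm{Tr}_B\bar R_j^2-D_j,\qquad a_j=a(1+j/d).$$

We maintain the conditions

$$D_j<a_jI,\qquad\mathrm{Tr}(a_jI-D_j)^{-1}\le d/a,\qquad\|O_j\|_2^2\le2ja^2/d.\tag{B3}$$

They hold for $j=0$, and they imply $\|O_j\|_2\le a$ and $\|\bar R_j\|_A^2\le3a$.

The first two conditions are handled by the upper barrier of Batson, Spielman and Srivastava [18], in the higher-rank form of Ref. [19]. Assume Eq. (B3) at step $j-1$, and set

$$\Omega=(a_jI-D_{j-1})^{-1},\qquad\gamma=\mathrm{Tr}(a_{j-1}I-D_{j-1})^{-1}-\mathrm{Tr}\,\Omega,\qquad\Sigma=\Omega+\Omega^2/\gamma.$$

Since $\gamma\ge(a/d)\mathrm{Tr}\,\Omega^2$, we have $\mathrm{Tr}\,\Sigma\le2d/a$.

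Suppose $F\ge0$ and $\mathrm{Tr}\,\Sigma F\le1$. Then $z=\mathrm{Tr}\,\Omega F<1$ and $\Omega^{1/2}F\Omega^{1/2}\le zI$. It follows that $D_{j-1}+F<a_jI$ and

$$\mathrm{Tr}(a_jI-D_{j-1}-F)^{-1}\le\mathrm{Tr}\,\Omega+\frac{\mathrm{Tr}\,\Omega^2F}{1-z}\le\mathrm{Tr}\,\Omega+\gamma\le d/a.$$

To obtain $\mathrm{Tr}\,\Sigma F\le1$ for $F=\mathrm{Tr}_BR_j^2$, introduce the Euclidean norm

$$\|X\|_*^2=\|X\|_2^2+a\,\mathrm{Tr}\big(\Sigma\,\mathrm{Tr}_BX^2\big)$$

on $\mathbb H\otimes\mathbb H_0$. It suffices to have $\|R_j\|_*^2\le a$. Let $\Theta$ be the projection that is orthogonal for this norm and has kernel $V^\perp$. Its rank is at most $kd^2$.

At most $d/4$ eigenvalues of $\Sigma$ exceed $8/a$. So there is a projector $\Pi$ of rank $s\ge d/4$, orthogonal to all earlier $u_i$, with $\Pi\Sigma\Pi\le(8/a)\Pi$. Matrices supported on $\Pi\otimes I$ satisfy $\|X\|_*\le3\|X\|_2$.

Set $\pi_j=\Pi/s$. Draw $u_j$ uniformly within the range of $\Pi$, and independently draw $\omega_j$ uniformly among normalized rank-$r$ projectors. Put

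$$X=(u_j-\pi_j)\otimes Z_j,\qquad R_j=\Theta X.$$

By unitary invariance, the second-moment operators of the two factors of $X$ have norms at most

$$\frac1{s(s+1)}\le\frac{16}{d^2}\qquad\text{and}\qquad\frac{1/r-1/d}{d^2-1}\le\frac1{rd^2}.$$

Consequently, for any linear map $M$ into a Euclidean space with $\|MX'\|\le\kappa\|X'\|_*$ for all $X'$,

$$\mathbb E\|MR_j\|^2\le\frac{16}{rd^4}\,9\kappa^2\,\mathrm{rank}(M\Theta)=\frac{a\kappa^2\,\mathrm{rank}(M\Theta)}{240\,kd^2}.\tag{B4}$$

Let $E=O_j-O_{j-1}=\mathrm{Tr}_B(\bar R_{j-1}R_j+R_j\bar R_{j-1})$. Using Eq. (B1), we apply Eq. (B4) to three maps:

- the identity with the norm $\|\cdot\|_*$, for which $\kappa=1$ and the rank is at most $kd^2$;
- the map $R_j\mapsto E$, for which $\kappa^2=12a$ and the rank is at most $d^2$;
- the map $R_j\mapsto\langle O_{j-1},E\rangle$, for which $\kappa^2=12a^3$ and the rank is at most one.

We also have $\mathbb E\sum_{i<j}\langle Z_i,Z_j\rangle^2\le1/(2r^2d)$, since $\|Z_i\|_2^2\le1/r$.

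By Markov's inequality, some outcome keeps all four quantities within five times these bounds. For that outcome,

$$\|R_j\|_*^2\le\frac a{48},\quad\|E\|_2^2\le\frac{a^2}{4k},\quad|\langle O_{j-1},E\rangle|\le\frac{a^2}{2d\sqrt k},\quad\sum_{i<j}\langle Z_i,Z_j\rangle^2\le\frac5{2r^2d}.\tag{B5}$$

As $k\ge d$, the quantity $\|O_j\|_2^2$ grows by at most $2a^2/d$. This proves Eq. (B3) at step $j$.

**A channel with large capacity.** The Gram matrix $\Gamma_{ij}=\langle Z_i,Z_j\rangle$ has diagonal entries at most $1/r$. By Eq. (B5), its off-diagonal part has squared Hilbert–Schmidt norm at most $5/(2r^2)$. Thus $\|\Gamma\|\le3/r$.

Put $K=\sum_ju_j\otimes Z_j$. Then $I/d+K$ is the Choi matrix of a channel $\mathcal G$ that maps $u_j^\tau$ to $\omega_j$. Each $\omega_j$ has entropy $\log r$. Their uniform average has purity at most $1/d+\|\Gamma\|/n\le10/d$. Hence

$$C_1(\mathcal G)\ge\log(d/r)-4.\tag{B6}$$

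Next put $R=\bar R_n+\sum_j\pi_j\otimes Z_j$. By construction, $K-R\in V^\perp$ and $\mathrm{Tr}_BR=0$. Furthermore,

$$\Big\|\sum_j\pi_j\otimes Z_j\Big\|_A^2=\Big\|\sum_{i,j}\Gamma_{ij}\pi_i\pi_j\Big\|\le\|\Gamma\|\sum_j\|\pi_j\|^2\le\frac{24}{rd}\le a.$$

Therefore $d\|R\|_A^2\le9da=\delta$, with $c_1=9\cdot34560$.

**Restoring positivity.** The matrix $I/d+R$ need not be positive. Let $R_-\ge0$ be its negative part. The scalar inequality $-(1/d+x)\le dx^2/4$ gives $R_-\le dR^2/4$, so $\mathrm{Tr}_BR_-\le(\delta/4)I$. Define

$$\Xi=R_-+\Big(\frac\delta4I-\mathrm{Tr}_BR_-\Big)\otimes\frac Id,$$

$$J(\mathcal E)=\frac{I/d+K+\Xi}{1+\delta/4},\qquad J(\mathcal F)=\frac{I/d+R+\Xi}{1+\delta/4}.$$

Both matrices are positive and have partial trace $I$, so they define channels. Their difference lies in $V^\perp$.

The matrix $I/d+R+R_-$ is the positive part of $I/d+R$. Hence

$$\|I/d+R+R_-\|_A^2\le\|\mathrm{Tr}_B(I/d+R)^2\|\le(1+\delta)/d.$$

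The second term of $\Xi$ has $\|\cdot\|_A$ norm at most $\delta/(4\sqrt d)$. The triangle inequality then gives $d\|J(\mathcal F)\|_A^2\le1+\delta$. By Eq. (B2), $C(\mathcal F)\le\log(1+\delta)$.

Finally, $\mathcal E$ is a mixture of $\mathcal G$, with weight $q=1/(1+\delta/4)$, and the channel with Choi matrix $4\Xi/\delta$. The entropy of a mixture exceeds the average entropy by an amount between $0$ and $H(q)$. Thus $C_1(\mathcal E)\ge qC_1(\mathcal G)-1$, and Eq. (B6) completes the proof. ∎

## Appendix C: The qubit witness

Let $K$ be a diagonal $3\times3$ matrix with entries $\pm1$. On Bloch vectors it acts as conjugation by a Pauli matrix or the identity, possibly followed by transposition. Transposing both the input and the output of a channel conjugates its Kraus operators. Hence $(K\Lambda K,K\vec t\,)$ describes a channel with the same $C_1$ as $\mathcal E$.

The average over the four matrices $K$ with $K_{\alpha\alpha}=1$ is $\mathcal E_\alpha$, which is therefore a channel. Since $C_1$ is convex in the channel, $C_1(\mathcal E_\alpha)\le C_1(\mathcal E)$. Also, $\mathcal E_\alpha$ has the same transition matrix as $\mathcal E$ in setting $\alpha$. By the Holevo bound, $C_1(\mathcal E_\alpha)$ is at least the Shannon capacity of that matrix. This proves $C\ge C_S\ge C_D$.

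For the remaining claims we use the result that $C=C_1$ for every qubit-to-qubit channel (see Ref. [11], Sec. 5, and the earlier work cited there). If $\vec t$ lies along the axis $\alpha$, then $\mathcal E_\alpha$ reproduces all the data. Every witness is then at most $C(\mathcal E_\alpha)=C_1(\mathcal E_\alpha)\le C_S$. If in addition $\Lambda$ is diagonal, then $\mathcal E=\mathcal E_\alpha$, so $C_S=C$. ∎
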